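\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rp}{\mathbb{R}^{n+1}_+}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}
\title{\bf A short proof of the classification theorems for\\ the $Q$-flat and constant $T$-curvature equation}
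\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract}:
We give a short proof of the Chen--Zhang classification of nonnegative biharmonic functions on $\Rp$ and $\B^{n+1}$ with two nonlinear conformal boundary conditions. A solution splits into two functions satisfying second-order equations, and one of them is nonnegative by the mean value formula. This sign replaces the linear theory of fourth-order boundary value problems. It also removes the decay rates from the hypotheses: the boundary value need only tend to zero at infinity.}

\medskip
{\small{\bf 2020 MSC:} 35J40, 53C18 (31B30, 35B53)}

\medskip
{\small{\bf Keywords:} $Q$-curvature, $T$-curvature, nonnegative biharmonic function, Liouville theorem.}

{\footnotesize\tableofcontents}

\section{Introduction}

Caffarelli--Gidas--Spruck \cite{CGS} proved that the standard bubbles are the only positive solutions of the Yamabe equation on Euclidean space. Its boundary counterpart on $\Rp=\{X=(x,t);\,x\in\Rn,\ t>0\}$ is
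\[
\Delta u=0\quad\text{in }\Rp,\qquad -\pa_tu=(n-1)u^{\frac{n+1}{n-1}}\quad\text{on }\pa\Rp .
\]
The positive solutions of this problem were classified by Escobar \cite{Escobar} under a decay condition, and by Li--Zhu \cite{Li-Zhu} in general. Sun--Xiong \cite{Sun-Xiong} treated polyharmonic functions for which the boundary condition of highest order is nonlinear and the others are homogeneous. Their method is to derive an integral equation for $u(\cdot,0)$ and then apply the theorems of Chen--Li--Ou \cite{CLO} and Y.~Y.~Li \cite{Li}.

The Paneitz operator comes with conformally covariant boundary operators of orders up to three; see Chang--Qing \cite{Chang-Qing}, Branson--Gover \cite{Branson-Gover} and Case \cite{Case}. On the half-space they read
\[
\sB_0u=u,\qquad \sB_1u=-\pa_tu,\qquad \sB_2u=\pa_t^2u-\overline\Delta u,\qquad \sB_3u=\pa_t\Delta u+2\overline\Delta\pa_tu,
\]
all evaluated at $t=0$.

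\begin{convention}
Throughout, $n\geq4$. The Laplacians in $X$ and in $x$ are $\Delta$ and $\overline\Delta$, and $\e=(0,\dots,0,1)\in\R^{n+1}$. We set
\[
p_k^*=\frac{n+2k-3}{n-3},\qquad \T_1=\frac{n-3}{2},\qquad \T_2=\frac{(n-1)(n-3)}{2},\qquad \T_3=\frac{(n^2-1)(n-3)}{4}.
\]
For a kernel $K$ and a function $f$ on $\Rn$, we write $K*f(x,t)=\int_{\Rn}K(x-y,t)f(y)\ud y$.
\end{convention}

Chen--Zhang \cite{CZ} classified the nonnegative solutions of
\begin{equation}\label{main}
\begin{cases}
\Delta^2u=0&\text{in }\Rp,\\
\sB_iu=\T_i\,u^{p_i}\qquad&\text{on }\pa\Rp,\\
\sB_ju=\T_j\,u^{p_j}&\text{on }\pa\Rp,
\end{cases}
\end{equation}
where $1\le i<j\le 3$ and $p_i,p_j>0$. For the critical exponents $p_i^*,p_j^*$, a positive solution defines a $Q$-flat conformal metric with two constant $T$-curvatures. They assume that $u(x,0)=O(|x|^{-c})$, with $c$ above a positive threshold depending on $p_i$ and $p_j$. Their proof rests on a linear theory for the biharmonic Poisson kernels
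\[
P_0=\frac{2(n+1)}{|\Sp^n|}\frac{t^3}{|X|^{n+3}},\qquad P_1=-tP,\qquad P_2=-t\Gamma_1,\qquad P_3=2\Gamma_2 .
\]
Here
\[
P=\frac{2}{|\Sp^n|}\frac{t}{|X|^{n+1}},\qquad \Gamma_1=\frac{|X|^{1-n}}{(n-1)|\Sp^n|},\qquad \Gamma_2=\frac{|X|^{3-n}}{2(n-1)(n-3)|\Sp^n|}
\]
are the classical Poisson kernel and the fundamental solutions of $-\Delta$ and $\Delta^2$ in $\R^{n+1}$. Sun--Wang--Zhang \cite{SWZ} have since applied these kernels to the problem with positive constant $Q$-curvature.

Our aim is a short proof of the classification in \cite{CZ}. The only condition at infinity that it needs is
\begin{equation}\label{decay}
u(x,0)\to0\qquad\text{as }|x|\to\infty .
\end{equation}
For $x_0\in\Rn$ and $\ve>0$, let
\[
U_{x_0,\ve}(x,t)=\left(\frac{2\ve}{(\ve+t)^2+|x-x_0|^2}\right)^{\frac{n-3}{2}} .
\]
The same symbol denotes its restriction to $t=0$. In the next three theorems, $u\in C^4(\overline{\Rp})$ is a nonnegative solution of \eqref{main} satisfying \eqref{decay}.

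\begin{thm}\label{thm13}
Let $(i,j)=(1,3)$.
\begin{enumerate}[(1)]
\item If $p_3=p_3^*$, then $u=c_2t^2$ or $u=M_1+c_2t^2$, where $c_2\ge0$ and
\[
M_1=\T_1P_1*U_{x_0,\ve}^{p_1}+\T_3P_3*U_{x_0,\ve}^{p_3^*}
\]
for some $x_0\in\Rn$, $\ve>0$. If also $p_1=p_1^*$, then $M_1=U_{x_0,\ve}$.
\item If $p_3<p_3^*$, then $u=c_2t^2$ with $c_2\geq0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm12}
Let $(i,j)=(1,2)$.
\begin{enumerate}[(1)]
\item If $\frac{p_2}{p_1}=\frac{n+1}{n-1}$, then $u=c_3t^3$ or $u=M_2+c_3t^3$, where $c_3\ge0$ and
\[
M_2=P_0*U_{x_0,\ve}^{p_1^*/p_1}+\T_2P_2*U_{x_0,\ve}^{p_2^*}
\]
for some $x_0\in\Rn$, $\ve>0$. If also $p_1=p_1^*$, then $M_2=U_{x_0,\ve}$.
\item If $\frac{p_2}{p_1}<\frac{n+1}{n-1}$, then $u=c_3t^3$ with $c_3\geq0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm23}
Let $(i,j)=(2,3)$.
\begin{enumerate}[(1)]
\item If $p_3=p_3^*$ and $p_2>\frac1{n-3}$, then $u=c_1t$ or $u=M_3+c_1t$, where $c_1\ge0$ and
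\[
M_3=P_0*U_{x_0,\ve}+\T_2P_2*U_{x_0,\ve}^{p_2}
\]
for some $x_0\in\Rn$, $\ve>0$. If also $p_2=p_2^*$, then $M_3=U_{x_0,\ve}$.
\item If $p_3<p_3^*$, then $u=c_1t$ with $c_1\geq0$.
\end{enumerate}
\end{thm}

\begin{rem}
These statements contain Theorems 1.4--1.6 of \cite{CZ}. Besides a decay rate, those theorems require $p_1>\frac1{n-3}$ in Theorem \ref{thm13}(1) and $p_2>\frac2{n-3}$ in Theorem \ref{thm23}(1). The alternative ``$u=0$'' in their critical cases has to be read as ``$u(\cdot,0)=0$'', because $t^{6-i-j}$ solves \eqref{main} for all exponents.
\end{rem}

\begin{rem}
Condition \eqref{decay} cannot be weakened to boundedness. The function $1-\T_1t+\frac12\T_2t^2+\frac16\T_3t^3$ solves \eqref{main} for every pair $(i,j)$ and all exponents, and it is positive because $\T_1^2<2\T_2$.
\end{rem}

A conformal map carries these results to the unit ball with its own operators $\sB_k$. This gives \cite[Theorem 1.7 and Corollary 1.1]{CZ}, with a weaker assumption at the singular point.

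\begin{thm}\label{thmball}
Let $1\le i<j\le3$, and let $U\in C^4(\overline{\B^{n+1}}\setminus\{-\e\})$ be nonnegative and biharmonic, with $\sB_kU=\T_kU^{p_k^*}$ on $\Sp^n\setminus\{-\e\}$ for $k=i,j$. Assume that $U(\xi)=o(|\xi+\e|^{3-n})$ as $\xi\to-\e$ along $\Sp^n$. Then
\begin{equation}\label{ballsol}
U(\xi)=\theta\left(\frac{1-|\xi_0|^2}{|\xi|^2|\xi_0|^2-2\xi_0\cdot\xi+1}\right)^{\frac{n-3}2}+\bar c\,|\xi+\e|^{3-n}\left(\frac{1-|\xi|^2}{|\xi+\e|^2}\right)^{6-i-j}
\end{equation}
for some $\theta\in\{0,1\}$, $\xi_0\in\B^{n+1}$ and $\bar c\geq0$. If $U$ is positive and smooth on $\overline{\B^{n+1}}$, then $\theta=1$ and $\bar c=0$.
\end{thm}

The proof starts by writing $u=W-tH$, where
\begin{equation}\label{split}
H=\frac t2\Delta u-\pa_tu,\qquad W=u-t\pa_tu+\frac{t^2}2\Delta u .
\end{equation}
The function $H$ is harmonic and carries the data $\sB_1u$ and $\sB_2u$. The function $W$ solves another second-order equation and carries $\sB_0u$ and $\sB_3u$. The key observation is that
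\[
u\geq0\quad\Longrightarrow\quad W\geq0 .
\]
Once this is known, the Riesz decomposition determines $W$. The inequality $tH\le W$ then bounds $H$ from above, and a one-sided Liouville theorem determines $H$.

This one argument covers all three pairs $(i,j)$. It replaces four steps of \cite{CZ}: the computation of the boundary limits of $\sB_k(P_l*f)$, the asymptotic estimates for two families of singular integrals, the uniqueness theorems for fourth-order boundary value problems, and the comparison of two representations of $u$ when $(i,j)=(2,3)$. No result of \cite{CZ} is used.

Several ingredients have earlier sources. The reduction to an integral equation follows the plan of \cite{Sun-Xiong,CZ}, and like those papers we quote \cite{CLO,Li} to solve that equation. The splitting \eqref{split} is an explicit form of the factorization of the Paneitz operator on hyperbolic space, which is used in \cite{Case,CLMNY}. On the ball it corresponds to the cellular decomposition of Borichev--Hedenmalm \cite{BH} and Liu--Per\"al\"a--Si \cite{LPS}. The passage to $\R^{n+5}$ in Lemma \ref{lem:W} is Weinstein's correspondence principle \cite{Weinstein}; see also Huber \cite{Huber}. What we add is the use of the sign of $W$ to control both pieces of $u$.

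Section \ref{S2} collects the facts we need on the whole space. Section \ref{S3} determines $W$ and $H$. Theorems \ref{thm13}--\ref{thm23} are proved in Section \ref{S4}, and Theorem \ref{thmball} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We recall two textbook facts. The first is Pizzetti's mean value formula: if $\Delta^3w=0$ near $\overline{B_r(X)}\subset\R^{n+1}$, then
\begin{equation}\label{mean}
\fint_{\pa B_r(X)}w=w(X)+\frac{r^2\Delta w(X)}{2(n+1)}+\frac{r^4\Delta^2w(X)}{8(n+1)(n+3)} .
\end{equation}
The second is the Riesz decomposition \cite[Chapter 4]{AG}: if $N\ge3$, $0\le Z\in L^1_{\rm loc}(\R^N)$ and $-\Delta Z=\mu$ is a nonnegative measure, then for some constant $c\geq0$,
\begin{equation}\label{riesz}
Z=c+\frac1{(N-2)|\Sp^{N-1}|}\int_{\R^N}|\cdot-Y|^{2-N}\ud\mu(Y)\qquad\text{a.e.}
\end{equation}
The only nonlinear result we quote is the following.

\begin{thmA}[{Chen--Li--Ou \cite{CLO}; Li \cite[Theorems 1.1 and 1.4]{Li}}]
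Let $0<\alpha<n$, $0<p\le\frac{n+\alpha}{n-\alpha}$ and $\kappa>0$. Suppose that $f\not\equiv0$ is a nonnegative continuous solution of
\[
f(x)=\kappa\int_{\Rn}\frac{f(y)^p}{|x-y|^{n-\alpha}}\ud y,\qquad x\in\Rn .
\]
Then $p=\frac{n+\alpha}{n-\alpha}$, and $f$ is a positive multiple of $(\ve^2+|x-x_0|^2)^{-\frac{n-\alpha}2}$ for some $x_0\in\Rn$, $\ve>0$.
\end{thmA}

The references state this for $f>0$ and $\kappa=1$. Positivity follows from the equation, and a dilation of $x$ normalizes $\kappa$.

Let $\cC$ be the class of nonnegative continuous functions on $\Rn$ that tend to zero at infinity. For $f\in\cC$,
\begin{equation}\label{vanish}
P*f\ \text{ and }\ P_0*f\ \text{ are nonnegative, bounded, and tend to $0$ as $|X|\to\infty$ in }\Rp .
\end{equation}
Indeed, both kernels are $O(|X|^{-n})$ and have a finite $x$-integral independent of $t$, while $f$ is the sum of a compactly supported function and a uniformly small one.

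Let $\sigma$ denote $n$-dimensional Lebesgue measure on $\{t=0\}\subset\R^{n+1}$. The next lemma is a variant of the representation formulae in \cite{CDM}.

\begin{lem}\label{lem:pot}
Let $m\in\{1,2\}$, $g\in\cC$ and $a\in\R$. Suppose that $v\in C(\R^{n+1})$ tends to zero at infinity and that $(-\Delta)^mv=(g-a)\sigma$ in the sense of distributions. Then $a=0$ and $v=\Gamma_m*g$ everywhere in $\R^{n+1}$.
\end{lem}

\begin{proof}
Fix a radially nonincreasing $\chi\in C_c^\infty(\R^{n+1})$ equal to $1$ near the origin, and put $\chi_R=\chi(\cdot/R)$. Testing the equation with $R^{-n}\chi_R$ gives
\[
\int_{\Rn}(g(Ry)-a)\chi(y,0)\ud y=R^{-n}\int_{\R^{n+1}} v\,(-\Delta)^m\chi_R=O(R^{1-2m}).
\]
Letting $R\to\infty$ shows that $a=0$.

Next, $(-\Delta)^m(\chi\Gamma_m)=\delta_0-\psi$ with $\psi\in C_c^\infty(\R^{n+1})$. By homogeneity, $(-\Delta)^m(\chi_R\Gamma_m)=\delta_0-R^{-n-1}\psi(\cdot/R)$. Convolving this with $v$ in $\R^{n+1}$, we get
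\[
v(X)-\int_{\R^{n+1}}\psi(Y)v(X-RY)\ud Y=(\chi_R\Gamma_m)*g(X).
\]
This holds at every point, since both sides are continuous; note that $\Gamma_m(y,t)\le\Gamma_m(y,0)\in L^1_{\rm loc}(\Rn)$. As $R\to\infty$, the left side tends to $v(X)$ and the right side increases to $\Gamma_m*g(X)$.
\end{proof}

We also need a one-sided Liouville theorem, of a kind that goes back to Kuran \cite{Kuran}.

\begin{lem}\label{lem:liouville}
Let $h$ be harmonic in $\R^{n+1}$.
\begin{enumerate}[(i)]
\item If $h$ is odd in $t$ and $th\le C(1+t^3)$ in $\Rp$, then $h$ is a constant multiple of $t$.
\item If $h$ is even in $t$ and $th\le C$ in $\Rp$, then $h$ is a nonpositive constant.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w=th$ in case (i) and $w=t^2h$ in case (ii). Then $\Delta^3w=0$. Since $w$ is even in $t$, we have $w^+\le C'(1+|X|^3)$ in all of $\R^{n+1}$. By \eqref{mean}, the mean of $|w|=2w^+-w$ over $\pa B_R(0)$ is $O(R^4)$. Thus $w$ is a tempered distribution, and its Fourier transform is supported at the origin. Hence $w$ is a polynomial, and so is $h$. We may assume $h\not\equiv0$. Let $d$ be its degree and $h_d$ its top homogeneous part, which is harmonic and has the same parity in $t$ as $h$.

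(i) Suppose $d\geq3$. Going to infinity along rays gives $th_d\le0$ everywhere. But $\int_{\Sp^n}th_d=0$ by orthogonality of spherical harmonics, so $h_d=0$, a contradiction. Therefore $h=t(a+b\cdot x)$, and the bound at $t=1$ forces $b=0$.

(ii) Going to infinity along rays gives $h_d\le0$ everywhere. If $d\geq1$, then $h_d$ has mean zero on $\Sp^n$ and so vanishes. Hence $d=0$.
\end{proof}

\section{Nonnegative biharmonic functions}\label{S3}

In this section $u\in C^4(\overline{\Rp})$ is any nonnegative biharmonic function satisfying \eqref{decay}. We set $f_k=\sB_ku$ for $0\le k\le3$, so that $f_0\in\cC$, and we define $H$ and $W=u+tH$ by \eqref{split}. A tilde denotes the even extension across $\{t=0\}$.

\subsection{The splitting}

\begin{lem}\label{lem:split}
In $\Rp$ we have $\Delta H=0$, $\Delta^2W=0$ and $t\Delta W=2\pa_tW$. At $t=0$,
\begin{equation}\label{traces}
W=f_0,\qquad H=f_1,\qquad -2\pa_tH=f_2,\qquad \pa_t\Delta W=f_3 .
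\end{equation}
In the sense of distributions on $\R^{n+1}$,
\begin{equation}\label{dist}
-\Delta\widetilde H=f_2\,\sigma,\qquad \Delta^2\widetilde W=2f_3\,\sigma .
\end{equation}
\end{lem}

\begin{proof}
First, $\Delta H=\frac t2\Delta^2u=0$. So $\Delta W=\Delta u+2\pa_tH$ is harmonic, and
\[
2\pa_tW=2(\pa_tu+H)+2t\pa_tH=t\Delta u+2t\pa_tH=t\Delta W .
\]
Note that $H$ and $W$ are $C^2$, and $\Delta W$ is $C^1$, up to the boundary. The first two identities in \eqref{traces} are immediate. For the other two, at $t=0$ we have
\[
-2\pa_tH=2\pa_t^2u-\Delta u=f_2,\qquad \pa_t\Delta W=\pa_t\Delta u-2\overline\Delta H=f_3 .
\]
Finally, Green's formula gives $\Delta\widetilde\phi=\widetilde{\Delta\phi}+2\pa_t\phi(\cdot,0)\,\sigma$ for $\phi=H$, $W$ and $\Delta W$. Since $\pa_tW(\cdot,0)=0$, this yields \eqref{dist}.
\end{proof}

\begin{lem}\label{lem:sign}
$W\geq0$ in $\Rp$.
\end{lem}

\begin{proof}
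Fix $(x,t)\in\Rp$, and put $v(Y)=u\big((x,-t)+2tY\big)$ for $Y_{n+1}>\frac12$. The inversion $Y\mapsto Y/|Y|^2$ maps the ball $B_1(\e)$ onto this half-space and fixes $\e$. The Kelvin transform $\cK v(Y)=|Y|^{1-n}v(Y/|Y|^2)$ satisfies
\[
\Delta\cK v=\cK(|Y|^4\Delta v),\qquad Y\cdot\nabla\cK v=-\cK\big((n-1)v+Y\cdot\nabla v\big).
\]
Hence the nonnegative function $v^*=|Y|^2\cK v$ on $B_1(\e)$ satisfies
\[
\Delta v^*=\cK\big(|Y|^2\Delta v-4Y\cdot\nabla v-2(n-3)v\big).
\]
The Laplacian of the expression in parentheses is $|Y|^2\Delta^2v=0$, so $v^*$ is biharmonic. Apply \eqref{mean} to $v^*$ on $\pa B_r(\e)$ and let $r\nearrow1$. We obtain
\[
0\le 2(n+1)v^*(\e)+\Delta v^*(\e)=\big(8v-4\pa_{n+1}v+\Delta v\big)(\e)=8W(x,t).\qedhere
\]
\end{proof}

\subsection{Representation formulae}

\begin{lem}\label{lem:W}
There is a constant $c_3\geq0$ such that $W=P_0*f_0+c_3t^3$ in $\Rp$. In particular,
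\begin{equation}\label{upper}
tH\le C+c_3t^3\qquad\text{in }\Rp .
\end{equation}
\end{lem}

\begin{proof}
Define $Z(x,z)=r^{-3}W(x,r)$ for $(x,z)\in\Rn\times\R^5$, where $r=|z|$. This function is locally integrable on $\R^{n+5}$, and it is nonnegative by Lemma \ref{lem:sign}. For $z\neq0$, its Laplacian is
\[
\Big(\overline\Delta+\pa_r^2+\frac4r\pa_r\Big)Z=r^{-4}\big(t\Delta W-2\pa_tW\big)\big|_{t=r}=0 .
\]
As $r\to0$, we have $Z=O(r^{-3})$ and $\pa_rZ=-3r^{-4}f_0(x)+O(r^{-3})$, locally uniformly in $x$. So for $\varphi\in C_c^\infty(\R^{n+5})$, Green's formula gives
\[
-\int_{\R^{n+5}}Z\,\Delta_{x,z}\varphi=\lim_{s\to0}\int_{\{r=s\}}\big(Z\pa_r\varphi-\varphi\,\pa_rZ\big)=3|\Sp^4|\int_{\Rn}f_0(x)\varphi(x,0)\ud x .
\]
By \eqref{riesz} and continuity, there is $c_3\geq0$ such that
\[
\frac{W(x,t)}{t^3}=c_3+\frac{3|\Sp^4|}{(n+3)|\Sp^{n+4}|}\int_{\Rn}\frac{f_0(y)\ud y}{(|x-y|^2+t^2)^{\frac{n+3}2}}\qquad\text{for }t>0.
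\]
The coefficient equals $2(n+1)/|\Sp^n|$, because $3|\Sp^4|=8\pi^2$ and $(n+1)(n+3)|\Sp^{n+4}|=4\pi^2|\Sp^n|$. This proves the formula for $W$. Since $tH=W-u\le W$, \eqref{upper} follows from \eqref{vanish}.
\end{proof}

\begin{prop}\label{prop}
Let $c_3$ be the constant in Lemma \ref{lem:W}.
\begin{enumerate}[(a)]
\item If $f_3\in\cC$, then $c_3=0$ and $W=P_3*f_3$ in $\overline{\Rp}$.
\item If $f_1\in\cC$, then $H=P*f_1-c_2t$ for some $c_2\in\R$. If also $c_3=0$, then $c_2\geq0$.
\item If $f_1,f_2\in\cC$, then $c_2=0$ and $H=\Gamma_1*f_2$ in $\overline{\Rp}$.
\item If $c_3=0$ and $0\le f_2\le C(1+|x|)^{-1-\delta}$ for some $\delta>0$, then $H=\Gamma_1*f_2-c_1$ for some $c_1\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The function $v=\widetilde W-c_3|t|^3$ is continuous, and it tends to zero at infinity by Lemma \ref{lem:W} and \eqref{vanish}. By \eqref{dist}, $\Delta^2v=(2f_3-12c_3)\sigma$. Apply Lemma \ref{lem:pot} with $m=2$.

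(b) The harmonic function $h=H-P*f_1$ vanishes continuously at $t=0$, so its odd extension is harmonic in $\R^{n+1}$. By \eqref{upper}, $th\le tH\le C+c_3t^3$ in $\Rp$. Lemma \ref{lem:liouville}(i) gives $h=-c_2t$. If $c_3=0$, then $-c_2t^2\le C$ for all $t>0$, so $c_2\geq0$.

(c) The function $v=\widetilde H+c_2|t|$ is continuous, and it tends to zero at infinity by (b) and \eqref{vanish}. By \eqref{dist}, $-\Delta v=(f_2-2c_2)\sigma$. Apply Lemma \ref{lem:pot} with $m=1$.

(d) By dominated convergence, the Newtonian potential $\Gamma_1*f_2\geq 0$ of the measure $f_2\sigma$ is finite and continuous in $\R^{n+1}$. By \eqref{dist} and Weyl's lemma, $h=\widetilde H-\Gamma_1*f_2$ is harmonic in $\R^{n+1}$. It is even in $t$, and $th\le tH\le C$ in $\Rp$ by \eqref{upper}. Apply Lemma \ref{lem:liouville}(ii).
\end{proof}

\section{Classification theorems}\label{S4}

We first apply Proposition \ref{prop} to the bubble itself. This identifies $M_1,M_2,M_3$ at the critical exponents and fixes the constant in Theorem A.

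\begin{lem}\label{lem:bubble}
For $u=U_{x_0,\ve}$, the functions in \eqref{split} are
\begin{equation}\label{bubble}
W=P_0*U_{x_0,\ve}=\T_3P_3*U_{x_0,\ve}^{p_3^*},\qquad H=\T_1P*U_{x_0,\ve}^{p_1^*}=\T_2\Gamma_1*U_{x_0,\ve}^{p_2^*}.
\end{equation}
Consequently $M_1=M_2=U_{x_0,\ve}$ when $p_1=p_1^*$, and $M_3=U_{x_0,\ve}$ when $p_2=p_2^*$.
\end{lem}

\begin{proof}
Write $u=A\rho^{3-n}$, where $A=(2\ve)^{\frac{n-3}2}$ and $\rho=|X-(x_0,-\ve)|$. Then $\Delta u=-2(n-3)A\rho^{1-n}$ is harmonic, and
\[
H=(n-3)A\ve\rho^{1-n},\qquad \Delta W=-2(n-3)A\big[\rho^{1-n}+(n-1)\ve(t+\ve)\rho^{-1-n}\big].
\]
By \eqref{traces},
\[
f_1=\frac{(n-3)A\ve}{\rho^{n-1}},\qquad f_2=\frac{2(n-1)(n-3)A\ve^2}{\rho^{n+1}},\qquad f_3=\frac{2(n^2-1)(n-3)A\ve^3}{\rho^{n+3}} .
\]
In other words, $f_k=\T_kU_{x_0,\ve}^{p_k^*}\in\cC$ for $k=1,2,3$. Lemma \ref{lem:W} and Proposition \ref{prop}(a)--(c) now give $c_3=c_2=0$ and \eqref{bubble}. The last assertion follows from $u=W-tH$.
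\end{proof}

\begin{lem}\label{lem:trace}
Let $f\not\equiv0$ be a nonnegative continuous function on $\Rn$.
\begin{enumerate}[(i)]
\item If $0<p\le p_3^*$ and $f=\T_3P_3*f^p$ at $t=0$, then $p=p_3^*$ and $f=U_{x_0,\ve}$ for some $x_0,\ve$.
\item If $0<p\le\frac{n+1}{n-1}$ and $\T_1f=\T_2\Gamma_1*f^p$ at $t=0$, then $p=\frac{n+1}{n-1}$ and $f=U_{x_0,\ve}^{p_1^*}$ for some $x_0,\ve$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem A with $\alpha=3$ in (i) and $\alpha=1$ in (ii). It shows that $p$ is critical and that $f$ is $\lambda$ times the stated function, for some $\lambda>0$. By \eqref{traces} and \eqref{bubble}, the stated function solves the same equation. So $\lambda=\lambda^p$, and $\lambda=1$ because $p>1$.
\end{proof}

Now let $u$ be a nonnegative solution of \eqref{main} satisfying \eqref{decay}. Then $f_0$, $f_i=\T_if_0^{p_i}$ and $f_j=\T_jf_0^{p_j}$ all belong to $\cC$. The assertions $M_k=U_{x_0,\ve}$ were proved in Lemma \ref{lem:bubble}, so it remains to find $u$.

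\subsection{Proof of Theorem \ref{thm13}}

By Proposition \ref{prop}(a) and (b),
\[
u=W-tH=P_3*f_3+P_1*f_1+c_2t^2,\qquad c_2\geq0 .
\]
At $t=0$, part (a) reads $f_0=\T_3P_3*f_0^{p_3}$. If $f_0\equiv0$, then $u=c_2t^2$. Otherwise Lemma \ref{lem:trace}(i) gives $p_3=p_3^*$ and $f_0=U_{x_0,\ve}$, so $u=M_1+c_2t^2$. \qed

\subsection{Proof of Theorem \ref{thm12}}

By Lemma \ref{lem:W} and Proposition \ref{prop}(c),
\[
u=W-tH=P_0*f_0+P_2*f_2+c_3t^3,\qquad c_3\geq0 .
\]
At $t=0$, part (c) reads $\T_1f=\T_2\Gamma_1*f^{p_2/p_1}$, where $f=f_0^{p_1}$. If $f_0\equiv0$, then $u=c_3t^3$. Otherwise Lemma \ref{lem:trace}(ii) gives $\frac{p_2}{p_1}=\frac{n+1}{n-1}$ and $f_0=U_{x_0,\ve}^{p_1^*/p_1}$. Then $f_2=\T_2U_{x_0,\ve}^{p_2^*}$, so $u=M_2+c_3t^3$. \qed

\subsection{Proof of Theorem \ref{thm23}}

By Proposition \ref{prop}(a), $c_3=0$ and $f_0=\T_3P_3*f_0^{p_3}$ at $t=0$. By Lemma \ref{lem:trace}(i), either $f_0\equiv0$, or $p_3=p_3^*$ and $f_0=U_{x_0,\ve}$. In the first case $f_2\equiv0$. In the second, $f_2=O(|x|^{-(n-3)p_2})$, and $(n-3)p_2>1$ by assumption. So Proposition \ref{prop}(d) applies in both cases, and with Lemma \ref{lem:W} it gives
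\[
u=W-tH=P_0*f_0+P_2*f_2+c_1t,\qquad c_1\geq0 .
\]
This is $c_1t$ in the first case and $M_3+c_1t$ in the second. \qed

\section{Application to the unit ball}\label{S5}

\begin{proof}[Proof of Theorem \ref{thmball}]
The inversion $F(X)=-\e+2(X+\e)/|X+\e|^2$ maps $\Rp$ conformally onto $\B^{n+1}$, and $F^*|\mathrm d\xi|^2=U_{0,1}^{4/(n-3)}|\mathrm dX|^2$. Set $u=U_{0,1}\cdot(U\circ F)$. The conformal covariance of the operators (see \cite{Case}) states that
\[
\Delta^2u=U_{0,1}^{\frac{n+5}{n-3}}\,(\Delta^2U)\circ F,\qquad \sB_ku=U_{0,1}^{p_k^*}\,(\sB_kU)\circ F .
\]
Thus $u$ solves \eqref{main} with the critical exponents. For $\xi=F(X)$ we have $|\xi+\e||X+\e|=2$, so the assumption on $U$ at $-\e$ is exactly \eqref{decay}. Theorems \ref{thm13}--\ref{thm23} give
\[
u=\theta\,U_{x_0,\ve}+c\,t^{6-i-j},\qquad\theta\in\{0,1\},\quad c\geq0 .
\]
Put $X_0=(x_0,\ve)$ and $\xi_0=F(X_0)$. Then
\[
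t=\frac{1-|\xi|^2}{|\xi+\e|^2},\qquad \ve=\frac{1-|\xi_0|^2}{|\xi_0+\e|^2},\qquad |X-X_0|=\frac{2|\xi-\xi_0|}{|\xi+\e||\xi_0+\e|},
\]
and therefore
\[
(\ve+t)^2+|x-x_0|^2=|X-X_0|^2+4t\ve=\frac{4\big(|\xi|^2|\xi_0|^2-2\xi_0\cdot\xi+1\big)}{|\xi+\e|^2|\xi_0+\e|^2}.
\]
Dividing $u$ by $U_{0,1}=(|\xi+\e|^2/2)^{\frac{n-3}2}$ gives \eqref{ballsol}. If $\bar c>0$, the last term of \eqref{ballsol} is unbounded along the radius ending at $-\e$. So a positive solution that is smooth on $\overline{\B^{n+1}}$ has $\bar c=0$, and hence $\theta=1$.
\end{proof}

\end{document}
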